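# An elementary proof of the Clemen–Dumitrescu–Liu theorem on regular simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemen, Dumitrescu and Liu determined the maximum number of regular simplices with $k$ vertices among $n$ points in $\mathbb R^d$, $d\ge 2k\ge 6$: asymptotically for all such $d$, and exactly for even $d$ and large $n$. Their proof rests on hypergraph Turán theory. We prove the asymptotic theorem from first principles in about a page, using a greedy partition of the point set. The same partition gives the stability theorem and the exact values, with no removal lemma.

## 1. Introduction

Fix integers $k\ge3$ and $d\ge 2k$, and put
$$r=\lfloor d/2\rfloor,\qquad \gamma=\binom rk r^{-k}.$$
Throughout, a *simplex* is a set of $k$ points whose pairwise distances are all equal. The side length is arbitrary. Let $N(X)$ be the number of simplices in $X$, and let $S^k_d(n)$ be the maximum of $N(X)$ over $n$-point sets $X\subset\mathbb R^d$.

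A *Lenz system* consists of $r$ circles with a common centre and radius, lying in pairwise orthogonal planes. Any $k$ points on distinct circles form a simplex, so
$$S_d^k(n)\ge\binom rk\lfloor n/r\rfloor^k. \tag{1}$$
Erdős and Purdy [EP] used this construction for triangles in $\mathbb R^6$. Erdős conjectured that $S^3_6(n)\le n^3/27+o(n^3)$. Clemen, Dumitrescu and Liu [CDL] proved the conjecture through their main theorem,
$$S_d^k(n)=\binom rk\left(\frac nr\right)^k+o(n^k).$$
In view of (1), that theorem follows from the next one.

**Theorem 1.** *For every $n\ge1$,*
$$S^k_d(n)\le\binom rk\left(\frac nr\right)^k+2n^{k-1/(d+1)}.$$

We also reprove the remaining theorems of [CDL], which concern even dimensions.

**Theorem 2 (stability).** *Let $d=2r$ and $n\to\infty$. If $|X|=n$ and $N(X)\ge\gamma n^k-o(n^k)$, then some Lenz system has $n/r+o(n)$ points of $X$ on each circle.*

Let $\chi(m)=0$ if $4\mid m$, and $\chi(m)=1$ otherwise. Define
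$$q(m)=m-\chi(m),\qquad t(m)=4\lfloor m/12\rfloor+\max\{0,(m\bmod 12)-8\},$$
$$f_k(n_1,\dots,n_r)=[z^k]\prod_{i=1}^r\bigl(1+n_iz+q(n_i)z^2\bigr)+\mathbf 1_{k=3}\sum_{i=1}^r t(n_i).$$
Here $[z^k]$ denotes the coefficient of $z^k$. Expanding the product gives the function $f_k$ of [CDL].

**Theorem 3 (exact values).** *For sufficiently large $n$,*
$$S^k_{2r}(n)=\max_{n_1+\dots+n_r=n}f_k(n_1,\dots,n_r).$$
*For $k=3$, write $n=2rb+p$ with $0\le p<2r$. The maximum is attained when $\lfloor p/2\rfloor$ of the $n_i$ equal $2b+2$, one equals $2b+1$ if $p$ is odd, and the rest equal $2b$.*

### Previous proofs

The proof of the asymptotic theorem in [CDL] shows that the hypergraph of simplices contains no 3-blow-up of an expanded clique. It then applies Mubayi's hypergraph Turán theorem [Mu] and the invariance of Turán density under blow-ups. The latter rests on supersaturation and on Erdős's theorem on complete multipartite hypergraphs. For Theorems 2 and 3, [CDL] also uses the hypergraph removal lemma and Pikhurko's stability theorem [P].

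The true order of $S_d^k(n)-\gamma n^k$ is $n^{k-1}$ for even $d$ [CDL], as one reads off from Theorem 3. For odd $d$, Clemen and Liu [CL] later showed, in the same hypergraph framework, that it is $n^{k-2/3}$. We do not reprove that later refinement.

### What is new

The contribution is the proof, which uses none of these tools and relies on no quoted result. We split the points greedily into parts, each of which is either contained in any given sphere or almost disjoint from it. A double count then shows that almost all simplices, of all side lengths at once, are cliques in a single $K_{r+1}$-free graph.

Section 2 is the entire proof of the main theorem, with an explicit error term valid for all $n$. Section 3 derives stability from the same graph. Section 4 deduces the exact values, following [CDL] in outline.

Several ingredients are classical. Our notion of nondegeneracy is a variant of those of Elekes–Tóth [ET] and Apfelbaum–Sharir [AS]. The greedy extraction resembles that of "good sets" by Malliaris and Shelah [MSh], and the partition is an elementary relative of semi-algebraic regularity lemmas [FPS]. Lemma 6 goes back to Erdős [E] and is also central to [CDL]. Lemma 7 is Zykov's bound [Z], proved by the weight shifting of Motzkin and Straus [MSt].

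## 2. Proof of the main theorem

Put $\varepsilon=n^{-1/(d+1)}$. A *sphere* is the set of all points of $\mathbb R^d$ at a given positive distance from a given point.

- A finite set $A$ is **nondegenerate** if $|A|\ge3$ and every sphere containing more than $\varepsilon|A|$ points of $A$ contains all of $A$.
- Two sets $A,B$ are **joined** if all the distances $|a-b|$ with $a\in A$, $b\in B$ equal the same positive number.

**Lemma 4.** *Every finite $Y\subset\mathbb R^d$ with $|Y|>2\varepsilon^{-d}$ has a nondegenerate subset.*

*Proof.* Let $Y_0=Y$. As long as some sphere $S$ satisfies $\varepsilon|Y_j|<|Y_j\cap S|<|Y_j|$, put $Y_{j+1}=Y_j\cap S$.

For $j\ge1$, the set $Y_j$ already lies on a sphere $S'$. Subtracting the equations of $S$ and $S'$ gives an affine function that vanishes on $Y_{j+1}$ but not on all of $Y_j$. So every step after the first lowers the dimension of the affine hull.

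If $Y_d$ existed, it would lie on both a line and a sphere while having more than $\varepsilon^d|Y|>2$ points, which is impossible. Hence the process stops earlier, at a set with more than two points. That set is nondegenerate. ∎

**Lemma 5.** *Let $A,B$ be nondegenerate sets, possibly equal, and let $c$ be a point. If more than $2\varepsilon|A||B|$ pairs $(a,b)\in A\times B$ form an equilateral triangle with $c$, then $A$ and $B$ are joined.*

*Proof.* Call $a\in A$ *rich* if $abc$ is equilateral for more than $\varepsilon|B|$ points $b\in B$. The other points of $A$ account for at most $\varepsilon|A||B|$ pairs, so more than $\varepsilon|A|$ points are rich.

Let $a$ be rich and put $s=|a-c|$. The spheres of radius $s$ about $a$ and about $c$ each contain more than $\varepsilon|B|$ points of $B$, so both contain $B$. In particular, $s$ is the distance from $c$ to every point of $B$, and is therefore the same for all rich $a$.

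Thus, for each $b\in B$, the sphere of radius $s$ about $b$ contains all the rich points. It therefore contains $A$. ∎

Let $L(A)$ be the linear span of $\{a-a':a,a'\in A\}$.

**Lemma 6.** *If $A,B$ are joined sets with at least three points each, then $L(A)$ and $L(B)$ are orthogonal and have dimension at least $2$.*

*Proof.* Each set lies on a sphere, so neither is collinear. The identity
$$2\langle a-a',b-b'\rangle=|a-b'|^2-|a'-b'|^2+|a'-b|^2-|a-b|^2$$
shows that
$$b-b'\perp L(A)\quad\text{whenever each of } b,b' \text{ is equidistant from the points of }A. \tag{2}$$
This applies to all $b,b'\in B$. ∎

**Lemma 7.** *For any integers $r\ge k\ge 2$, a $K_{r+1}$-free graph on $m$ vertices has at most $\binom rk(m/r)^k$ cliques of size $k$.*

*Proof.* Give each vertex weight $1$. Let $W$ be the sum, over all $k$-cliques, of the product of their vertex weights.

Suppose two nonadjacent vertices have positive weight. Then $W$ is an affine function of the weight transferred between them, so we can move all their weight to one of the two without decreasing $W$. Repeat until the weight is supported on a clique. Now $W$ is the $k$th elementary symmetric polynomial in $r$ nonnegative numbers with sum $m$.

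Moving two of these numbers towards each other, with their sum fixed, does not decrease $W$. In this way we can make them equal to $m/r$ one at a time. Hence $W\le\binom rk(m/r)^k$. ∎

**Proof of Theorem 1.** Let $|X|=n$. By Lemma 4, we can remove nondegenerate subsets from $X$, called *parts*, until the remainder $R$ has at most $2\varepsilon^{-d}=2\varepsilon n$ points.

Define a graph $G$ on $X$ in which two points are adjacent if they lie in joined parts. No part is joined to itself. By Lemma 6, a $K_{r+1}$ in $G$ would give $r+1$ pairwise orthogonal subspaces of dimension at least $2$. Since $d<2r+2$, the graph $G$ is $K_{r+1}$-free. By Lemma 7, at most $\gamma n^k$ simplices are cliques of $G$.

At most $|R|\binom{n-1}{k-1}\le\varepsilon n^k$ simplices meet $R$. Any other simplex that is not a clique has two vertices $a,b$ in parts that are not joined. Choose its other $k-2\ge1$ vertices first, in at most $n^{k-2}$ ways, and let $c$ be one of them. Summing Lemma 5 over all ordered pairs of parts that are not joined leaves at most $2\varepsilon n^2$ choices of $(a,b)$, and so at most $\varepsilon n^2$ choices of $\{a,b\}$. Therefore
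$$\text{all but at most }2\varepsilon n^k\text{ simplices of }X\text{ are cliques of }G. \tag{3}$$
Hence $N(X)\le\gamma n^k+2\varepsilon n^k$. ∎

## 3. Stability: proof of Theorem 2

Let $G$ be the graph just constructed. By (3), at least $(1-o(1))\gamma n^k$ simplices are cliques of $G$. Choose $\delta=\delta(n)\to0$, with $\delta n$ a positive integer, such that $G$ has more than $(1-\delta^2)\gamma n^k$ cliques of size $k$.

**A clique of vertices of large degree.** Call a vertex *low* if its degree is at most $(1-\delta)(r-1)n/r$. Neighbourhoods in $G$ are $K_r$-free. By Lemma 7, the number of $k$-cliques through a low vertex is therefore at most
$$\binom{r-1}{k-1}\left(\frac{(1-\delta)n}{r}\right)^{k-1}=k\gamma(1-\delta)^{k-1}n^{k-1}.$$
If there were $\delta n$ low vertices, applying Lemma 7 to the other $(1-\delta)n$ vertices would bound the total number of $k$-cliques by
$$\bigl((1-\delta)^k+k\delta(1-\delta)^{k-1}\bigr)\gamma n^k\le(1-\delta^2)\gamma n^k.$$
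The inequality holds because the bracket is the probability of at most one success in $k$ independent trials with success probability $\delta$. So fewer than $\delta n$ vertices are low.

Every other vertex has at most $n/r+\delta n$ non-neighbours, counting itself. We can therefore choose greedily a clique $v_1,\dots,v_r$ of vertices that are not low. Their non-neighbourhoods cover $X$, since $G$ is $K_{r+1}$-free, and have total size at most $n+o(n)$. So all but $o(n)$ vertices lie in exactly one of them.

Let $V_i$ be the set of vertices adjacent to every $v_j$ with $j\ne i$, and let $V=\bigcup_i V_i$. We have just shown that $|V|=n-o(n)$. Since $G$ is $K_{r+1}$-free, $V_i$ is independent and contains no neighbour of $v_i$. Thus $|V_i|\le n/r+o(n)$ for all $i$, which forces $|V_i|=n/r+o(n)$.

**The planes.** Let $A_i$ be the part containing $v_i$, and put $L_i=L(A_i)$. By Lemma 6, $\mathbb R^{2r}=L_1\oplus\dots\oplus L_r$ is an orthogonal sum of planes. By (2), all neighbours of $v_i$ have the same orthogonal projection $p_i$ onto $L_i$. After translating $X$ by $-(p_1+\dots+p_r)$, all these projections are zero. Hence $V_i\subset L_i$.

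**The radius.** A clique inside $V$ has its vertices in distinct sets $V_i$, so any two of them satisfy $|x-y|^2=|x|^2+|y|^2$. If the clique is a simplex, then its vertices all have the same norm, because $k\ge3$.

Let $m_\rho$ be the number of points of $V$ of norm $\rho$. Only $o(n^k)$ simplices meet $X\setminus V$, so Lemma 7 gives
$$(1-o(1))\gamma n^k\le\sum_\rho\gamma m_\rho^k\le\gamma n\,\bigl(\max_\rho m_\rho\bigr)^{k-1}.$$
Hence $m_\rho=n-o(n)$ for some $\rho>0$. For each $i$, the circle of radius $\rho$ about the origin in $L_i$ contains all but $o(n)$ points of $V_i$. These circles form the required Lenz system. ∎

## 4. Exact values: proof of Theorem 3

The construction in Step 1 and the argument in Step 2 are those of [CDL].

### Step 1. Counting on a Lenz system

Let $X$ lie on a Lenz system $C_1,\dots,C_r$ of radius $1$. Suppose that $X\cap C_i$ has $n_i$ points, $q_i$ pairs at distance $\sqrt2$, and $t_i$ equilateral triangles.

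A simplex meeting two circles has side $\sqrt2$ and meets each circle in at most two points. A simplex within one circle requires $k=3$. Thus
$$N(X)=[z^k]\prod_i(1+n_iz+q_iz^2)+\mathbf 1_{k=3}\sum_i t_i. \tag{4}$$

Partition $C_i$ into the vertex sets of inscribed squares. The pairs at distance $\sqrt2$ are the sides of these squares. A full square contributes four pairs, and a square with $j\in\{1,2,3\}$ points of $X$ contributes at most $j-1$. Hence $q_i\le q(n_i)$. Equality requires $X\cap C_i$ to consist of $\lfloor n_i/4\rfloor$ full squares and $n_i\bmod4$ points of one further square.

The squares group in threes into regular 12-gons. Each inscribed equilateral triangle takes one vertex from each square of a 12-gon, and distinct triangles are disjoint. So a 12-gon contributes at most as many triangles as there are points in its least occupied square. With the occupancies just described, this shows that
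$$q_i=q(n_i)\quad\Longrightarrow\quad t_i\le t(n_i). \tag{5}$$

Now fill one 12-gon after another, square by square, taking each square in cyclic order. This attains $q_i=q(n_i)$ and $t_i=t(n_i)$. Therefore $S_{2r}^k(n)\ge\max f_k$.

### Step 2. Extremal sets lie on a Lenz system

Let $N(X)=S_{2r}^k(n)$ with $n$ large. By (1) and Theorem 2, after translating and scaling, $X$ has $n/r+o(n)$ points on the unit circle $C_i$ of each of $r$ orthogonal planes $L_i$ through the origin.

Suppose that $v\in X$ lies on none of these circles. The sphere of radius $\sqrt2$ about $v$ contains $C_i$ only if $v\perp L_i$ and $|v|=1$. If this held for $r-1$ indices, then $v$ would lie on the remaining circle. So there are two circles that each meet this sphere in at most two points. The simplices through $v$ fall into three classes.

- Those with a second vertex off the circles number $o(n^{k-1})$.
- Those with two vertices $x,y$ on the same circle number $O(n^{k-2})$. Indeed, given $x$, the condition $|x-y|=|x-v|$ leaves at most two choices of $y$.
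- The rest have $k-1\ge2$ vertices on distinct circles, and hence side $\sqrt2$. They number at most $\binom{r-2}{k-1}(n/r)^{k-1}+o(n^{k-1})$.

Moving $v$ to an unused point of $C_1$ puts it in at least $\binom{r-1}{k-1}(n/r)^{k-1}-o(n^{k-1})$ simplices. Since $r\ge k$, this increases $N(X)$, a contradiction.

So (4) applies to $X$. For $k\ge4$ it gives $N(X)\le f_k(n_1,\dots,n_r)$, because $q_i\le q(n_i)$. For $k=3$, the terms involving $q_i$ and $t_i$ are $q_i(n-n_i)+t_i$, and
$$q_i(n-n_i)+t_i\le q(n_i)(n-n_i)+t(n_i).$$
This follows from (5) if $q_i=q(n_i)$, and from $t_i\le n_i/3<n-n_i$ otherwise. Hence $S_{2r}^k(n)=\max f_k$ for all $k\ge3$, and some maximizer has $n_i=n/r+o(n)$ for all $i$.

### Step 3. The maximizer for triangles

Take such a maximizer for $k=3$. Vary two coordinates $u,v$ with their sum fixed, and put $w=n-u-v$. Then
$$f_3=\text{const}+uv(w+2)-\chi(u)(w+v)-\chi(v)(w+u)+t(u)+t(v). \tag{6}$$

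Suppose a multiple of $4$ lies strictly between $u$ and $v$. Move $u$ and $v$ towards each other until one of them reaches it. Then $uv$ increases by at least $1$. Also, $\chi(u)+\chi(v)$ does not increase: it is now at most $1$, and it is $0$ if it was $0$ before. Since $u,v=n/r+o(n)$ and $t(j)=j/3+O(1)$, the value of $f_3$ increases by at least $w-o(n)>0$, a contradiction.

Thus all the $n_i$ lie in one interval $[m,m+4]$ with $4\mid m$. The function $t$ is affine on this interval, so $t(u)+t(v)$ is constant there. With $u=m+x$ and $v=m+y$, formula (6) becomes
$$f_3=\text{const}+xy(w+2)-\chi(x)(w+m+y)-\chi(y)(w+m+x).$$
Substitution gives the following gains.

| $(x,y)$ | replaced by | gain in $f_3$ |
|---|---|---|
| $(0,3)$ | $(1,2)$ | $w-m+1$ |
| $(1,4)$ | $(2,3)$ | $w-m+3$ |
| $(0,4)$ | $(2,2)$ | $2(w-m)+4$ |
| $(1,3)$ | $(2,2)$ | $w+2$ |
| $(1,1)$ | $(0,2)$ | $m$ |
| $(3,3)$ | $(2,4)$ | $m$ |

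Since $r\ge3$, we have $w\ge m>0$, so every gain is positive. Hence any two $n_i$ differ by at most $2$, and at most one is odd. Up to order, the only such partition of $n$ is the one stated in Theorem 3. ∎

*Remark.* Step 3 also repairs a small slip in the arXiv text of [CDL]. Its proof that $|n_i-n_j|\le2$ substitutes $n_2=n_1-3$ into $2n-2n_2-1$ and obtains $2n-2n_1-7$ instead of $2n-2n_1+5$. With the correct value that estimate is inconclusive, but the claim is true, as shown above.
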